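\documentclass[aps,pre,twocolumn]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gC}{\mathfrak{g}_{\mathbb{C}}}
\newcommand{\Tr}{\operatorname{Tr}}
\begin{document}

\title{Principle of Minimal Work Fluctuations for Arbitrary Controls and All Convex Measures}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The fluctuations of $e^{-\beta W}$, where $W$ is the work and $\beta$ the inverse temperature, determine how hard it is to extract a free energy difference from the Jarzynski equality. Xiao and Gong [Phys. Rev. E {\bf 92}, 022130 (2015)] showed that an adiabatic process minimizes the variance of $e^{-\beta W}$, provided that no two energy levels exchange their order. This proviso generically fails even for two harmonic modes. Here we obtain a principle that allows level crossings and constrains the whole work distribution. For any thermally isolated finite quantum system and any set of controls, a single adiabatic process minimizes the average of every convex function of $e^{-\beta W}$, at every temperature, among all protocols that these controls generate. Any number of levels may cross during this process. We identify all optimal propagators and show that strictly convex measures have no other local minima. The proof rests on a rearrangement inequality for spectral projectors in representations of Lie groups. The bound extends to quadratic bosonic systems, and to classical harmonic networks and spins with any number of degrees of freedom. As an application, we find the exact minimal fluctuations of an oscillator coupled to an arbitrary finite harmonic bath.
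\end{abstract}

\maketitle

\section{Introduction}

The work done on a small system varies widely from one run of an experiment to the next. Fluctuation theorems \cite{Jarzynski,Crooks,Tasaki,Campisi} constrain this randomness without fixing it. For example, the Jarzynski equality $\langle e^{-\beta W}\rangle=e^{-\beta\Delta F}$ assigns the same mean to $e^{-\beta W}$ for all protocols between two given Hamiltonians, while the spread about that mean depends on the protocol. Building on the minimal work principle \cite{AN}, Xiao and Gong \cite{XG} proved that an adiabatic process without level crossing gives the smallest variance of $e^{-\beta W}$. They also proved a classical version for one degree of freedom. Their principle has since been extended to ergodic classical systems \cite{Deng}, examined for oscillators with divergent variance \cite{Jaramillo}, and tested experimentally \cite{Cheng}. The moments of $e^{-\beta W}$ are determined by R\'enyi divergences \cite{Wei}, and many quantum divergences are now known to be minimized, over the full unitary group, by pairing the two spectra in order \cite{ZhangFei,Nguyen}.

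All these quantum bounds are reached by sending the $i$th level of the initial Hamiltonian to the $i$th level of the final one. In a system with several degrees of freedom this usually requires controls that are not available. The many-body levels of spins in local fields, of free fermions and of coupled oscillators cross in large numbers, and Ref.~\cite{XG} left open which process is optimal in that case. For quadratic controls the smallest \emph{mean} final energy is understood \cite{Brown,Updike}, and work fluctuations have been analyzed in particular battery problems \cite{Friis,Umanskii}. A second limitation is that the variance is only one measure of fluctuations. It does not determine the bias of a free energy estimate, and it can be infinite. We therefore ask whether, for a given set of controls, one process is best by all measures at once.

We show that there is such a process. The available Hamiltonians generate a Lie algebra. Between any two of them there is an adiabatic process in which two levels cross only if no element of this algebra couples them. We prove that this process minimizes $\langle\phi(e^{-\beta W})\rangle$ for every convex $\phi$ and every $\beta>0$, among all protocols generated by the algebra. The result of Ref.~\cite{XG} for finite systems is the case in which the algebra contains every Hamiltonian and $\phi(x)=x^2$. The class of convex functions cannot be enlarged.

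The principle has a classical counterpart. It covers harmonic networks and classical spins, which are not ergodic and so lie outside the scope of Refs.~\cite{XG,Deng}.

Section~II reduces the comparison of work distributions to a comparison of spectral overlaps. Section~III proves the quantum principle, and Sec.~IV applies it to free fermions and to oscillators. Section~V treats classical systems, and Sec.~VI concludes. Two appendices construct the optimal protocol and give the additional steps needed for bosons.

\section{Quantum work and spectral overlaps based on two-time energy measurements}

Consider a thermally isolated system driven from $H(0)=H_0$ to $H(\tau)=H_\tau$, with propagator $U$ and $\hbar=1$. The two Hamiltonians have eigenstates $|\psi_i\rangle$ and $|\psi'_j\rangle$, eigenvalues $E_i$ and $E'_j$, and finite partition functions $Z_0$ and $Z_\tau$. Degeneracies are allowed. The system starts in the Gibbs state of $H_0$, and $W$ is the difference between the energies measured at $t=\tau$ and $t=0$ \cite{Tasaki,Campisi}. With $X=e^{-\beta W}$ and $T_{ij}=|\langle\psi'_j|U|\psi_i\rangle|^2$, we have
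\begin{equation}
\langle\phi(X)\rangle_U=\frac1{Z_0}\sum_{i,j}e^{-\beta E_i}\,T_{ij}\,\phi\big(e^{-\beta(E'_j-E_i)}\big).
\end{equation}
The Jarzynski equality states that $\langle X\rangle_U=\mu\equiv Z_\tau/Z_0$ for every $U$.

Throughout we write
\begin{equation}
A=H_0,\qquad B=U^\dagger H_\tau U .
\end{equation}
Let $P_s$ project onto the eigenstates of $A$ with energy at most $s$, and let $Q_{s'}$ project onto those of $B$ with energy at most $s'$. Our main object is the \emph{spectral overlap}
\begin{equation}\label{overlap}
\Omega_U(s,s')=\Tr[P_sQ_{s'}]=\sum_{E_i\le s}\ \sum_{E'_j\le s'}T_{ij},
\end{equation}
which does not depend on temperature.

The overlap controls all convex averages, by a standard argument from the theory of stochastic orders \cite{Tchen,Shaked}. For $x>0$, the number $\min(e^{-\beta E'_j},xe^{-\beta E_i})$ is the integral of $\beta e^{-\beta s'}$ over $s'\ge\max(E'_j,E_i-\beta^{-1}\ln x)$. Hence $m_U(x)\equiv\langle\min(X,x)\rangle_U$ is given by
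\begin{equation}\label{m}
m_U(x)=\frac{\beta}{Z_0}\int ds'\,e^{-\beta s'}\,\Omega_U(s'+\beta^{-1}\ln x,\,s').
\end{equation}
Let $\phi$ be convex on $(0,\infty)$, with right derivative $\phi'$. Its second derivative is a positive measure, and Taylor's formula reads
\begin{equation}
\begin{split}
\phi(X)={}&\phi(\mu)+\phi'(\mu)(X-\mu)\\
&+\int_{x\le\mu}[x-\min(X,x)]\,\phi''(dx)\\
&+\int_{x>\mu}[X-\min(X,x)]\,\phi''(dx).
\end{split}
\end{equation}
Both integrands are nonnegative, so we may average under the integrals:
\begin{equation}\label{taylor}
\langle\phi(X)\rangle_U=\phi(\mu)+\int[\min(x,\mu)-m_U(x)]\,\phi''(dx).
\end{equation}
The value $+\infty$ is allowed. If two propagators satisfy $\Omega_U\le\Omega_V$ everywhere, Eqs.~(\ref{m}) and (\ref{taylor}) give
\begin{equation}\label{master}
\langle\phi(X)\rangle_U=\langle\phi(X)\rangle_V+\int(\Omega_V-\Omega_U)\,d\nu_\phi .
\end{equation}
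Here $\nu_\phi$ is the measure $(\beta/Z_0)e^{-\beta s'}ds'\,\phi''(dx)$, carried to the $(s,s')$ plane by $s=s'+\beta^{-1}\ln x$. It is positive and finite on bounded sets. If $\phi$ is strictly convex, it gives positive mass to every nonempty open set.

A propagator that maximizes $\Omega_U(s,s')$ for all $s$ and $s'$ at once therefore minimizes every convex measure of fluctuations.

\section{Principle of minimal work fluctuations: quantum systems}

The proofs in Refs.~\cite{AN,XG} use only the fact that $T_{ij}$ is doubly stochastic. In our notation this fact gives
\begin{equation}\label{trivial}
\Omega_U(s,s')\le\min(\Tr P_s,\Tr Q_{s'}).
\end{equation}
An adiabatic process does not saturate this bound once levels have exchanged their order, so the structure of the controls has to enter. We shall show first that an optimal $B$ commutes with $A$, and then that it is correctly sorted. This strategy is familiar for the full unitary group \cite{Bhatia,Nguyen} and for linear functions on group orbits \cite{Kostant,Brockett}. The difficulty is that $Q_{s'}$ is a nonlinear function of $B$, and the usual variation, generated by $[P_s,Q_{s'}]$, is in general not an available operation. We replace it by the generator of the Toda flow, whose monotonicity properties are known from matrix eigenvalue algorithms \cite{DNT,Lagarias}.

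Let the Hilbert space have finite dimension. Let $\g$ be a real vector space of Hermitian operators that contains $H_0$ and $H_\tau$ and is closed under $(L,L')\mapsto i[L,L']$. Any set of available Hamiltonians generates such a space. Write $\gC=\g+i\g$, and let $G$ be the Lie group generated by the $e^{-iL}$ with $L\in\g$. Every protocol with $H(t)\in\g$ has its propagator in $G$. Conversely, every element of $G$ can be approximated by switching among the Hamiltonians of a generating set \cite{JS}.

We call $U\in G$ \emph{ordered} if $[A,B]=0$ and there is no nonzero $Y\in\gC$ with
\begin{equation}\label{inverted}
[A,Y]=aY,\qquad [B,Y]=bY,\qquad ab<0 .
\end{equation}
The first condition says that, in suitable bases, each initial eigenstate goes to a single final eigenstate. The second says that if two levels exchange their order, then no element of $\g$ has a matrix element between them. Indeed, the maps $[A,\cdot\,]$ and $[B,\cdot\,]$ are then jointly diagonalizable on $\gC$, so such a matrix element would give a component obeying Eq.~(\ref{inverted}).

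The principle consists of three statements.

(i) \emph{Ordered propagators exist, and one of them is realized by an adiabatic process within $\g$. They all have the same overlap $\widetilde\Omega$, and hence the same distribution of work $\widetilde W$.}

(ii) \emph{For all $U\in G$ and all real $s$ and $s'$,}
\begin{equation}\label{main1}
\Omega_U(s,s')\le\widetilde\Omega(s,s').
\end{equation}
\emph{Consequently, for all $\beta>0$ and all convex $\phi$,}
\begin{equation}\label{main2}
\big\langle\phi(e^{-\beta W})\big\rangle\ \ge\ \big\langle\phi(e^{-\beta\widetilde W})\big\rangle .
\end{equation}

(iii) \emph{If $\phi$ is strictly convex, every local minimum of $\langle\phi(X)\rangle_U$ on $G$ is ordered. In particular, equality in Eq.~(\ref{main2}) holds only for ordered $U$.}

As in Ref.~\cite{XG}, the term ``adiabatic process'' includes shortcuts to adiabaticity \cite{Rice,Berry}.

We begin with (i). The inner product $\Tr[LL']$ on $\g$ is invariant under $G$, so $\g$ is a compact Lie algebra and the following textbook facts apply \cite{Knapp}. Any commuting subset of $\g$ lies in a maximal commuting subspace $\mathfrak t$. The nonzero joint eigenvalues of the maps $[L,\cdot\,]$ on $\gC$, with $L\in\mathfrak t$, are linear functions $\pm\alpha(L)$ called roots. The hyperplanes $\alpha=0$ divide $\mathfrak t$ into closed cones called Weyl chambers. Any two chambers, of the same or different $\mathfrak t$, are conjugate under $G$. Finally, every orbit $\{ULU^\dagger:U\in G\}$ is compact and meets each chamber in exactly one point.

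A propagator is ordered if and only if $A$ and $B$ lie in a common chamber. To see this, take $\mathfrak t$ containing the commuting pair $A,B$. The absence of solutions of Eq.~(\ref{inverted}) means that $\alpha(A)\alpha(B)\ge0$ for every root. This holds within any chamber. Conversely, it forces a chamber that contains $A+B$ to contain both $A$ and $B$.

Now choose a chamber containing $A$. The orbit of $H_\tau$ meets it in a point $\widetilde B$, so an ordered propagator exists. Appendix~A realizes it adiabatically. Suppose next that $A,B_1$ lie in a chamber $C_1$ and $A,B_2$ lie in a chamber $C_2$, with $B_1$ and $B_2$ on the orbit of $H_\tau$. Take $V\in G$ with $VC_1V^\dagger=C_2$. Since an orbit meets $C_2$ only once, $VAV^\dagger=A$ and $VB_1V^\dagger=B_2$. The two overlaps are therefore equal, which proves (i).

For (ii) and (iii) we vary $U$ to $Ue^{-\epsilon K}$ with $K\in i\g$. This stays in $G$ and replaces $Q\equiv Q_{s'}$ by $e^{\epsilon K}Qe^{-\epsilon K}$. We make two choices of $K$, neither of which depends on $s$ or $s'$.

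The first choice is available for every $U$. Decompose $A=A_++A_0+A_-$ into the parts that raise, conserve and lower the eigenvalue of $B$. The map $[B,\cdot\,]$ is diagonalizable and leaves $\gC$ invariant, so all three parts belong to $\gC$. Since $A_-=A_+^\dagger$, the operator
\begin{equation}\label{K1}
K=A_--A_+
\end{equation}
lies in $i\g$. Put $Q^\perp=1-Q$. Neither $A_0$ nor $A_-$ leads out of the range of $Q$, so $Q^\perp KQ=-Q^\perp AQ$. Taking the adjoint gives $QKQ^\perp=QAQ^\perp$. Hence
\begin{equation}
\begin{split}
[K,Q]&=Q^\perp KQ-QKQ^\perp\\
&=2QAQ-AQ-QA .
\end{split}
\end{equation}
Write $Q_{mn}=\langle\psi_m|Q|\psi_n\rangle$ and use $Q_{mm}=\sum_n|Q_{mn}|^2$. The $m$th diagonal element of $[K,Q]$ is then $2\sum_n(E_n-E_m)|Q_{mn}|^2$. When we sum over $E_m\le s$, the terms with $E_n\le s$ cancel in pairs, leaving
\begin{equation}\label{first}
\frac{d\Omega(s,s')}{d\epsilon}\bigg|_{\epsilon=0}=2\!\!\sum_{E_m\le s<E_n}\!\!(E_n-E_m)\,|Q_{mn}|^2\ \ge0 .
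\end{equation}
The right side vanishes only if $[P_s,Q_{s'}]=0$. One available operation thus improves all overlaps together.

The second choice applies when $[A,B]=0$ but $U$ is not ordered. Take $Y$ as in Eq.~(\ref{inverted}). Replacing $Y$ by $Y^\dagger$ if necessary, we may assume $a>0>b$. Set
\begin{equation}
K=Y-Y^\dagger .
\end{equation}
We work in a common eigenbasis of $A$ and $B$, with eigenvalues $E_m$ and $E'_m$. In this basis $P_s$ and $Q_{s'}$ are diagonal, with entries $p_m,q_m\in\{0,1\}$. The first derivative of $\Omega$ vanishes, and the second is
\begin{equation}
\Tr\big(P_s[K,[K,Q]]\big)=-\sum_{m,n}(p_m-p_n)(q_m-q_n)|K_{mn}|^2 .
\end{equation}
An element $Y_{mn}$ can be nonzero only if $E_m-E_n=a>0$ and $E'_m-E'_n=b<0$. It follows that $|K_{mn}|^2=|Y_{mn}|^2+|Y_{nm}|^2$, and
\begin{equation}\label{second}
\frac{d^2\Omega(s,s')}{d\epsilon^2}\bigg|_{\epsilon=0}=2\sum_{\substack{E_n\le s<E_m\\ E'_m\le s'<E'_n}}|Y_{mn}|^2\ \ge0 .
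\end{equation}
If $Y_{mn}\neq0$, this is strictly positive at $(s,s')=(E_n,E'_m)$.

We now combine the two variations. Let $\Gamma$ be the set of pairs $(s,s')$ in which $s$ is an eigenvalue of $H_0$, $s'$ is an eigenvalue of $H_\tau$, and neither is the largest one. Consider any finite sum
\begin{equation}\label{Phi}
\Phi(U)=\sum_{s,s'}\gamma(s,s')\,\Omega_U(s,s'),
\end{equation}
with $\gamma\ge0$ everywhere and $\gamma>0$ on $\Gamma$. At a local maximum of $\Phi$, Eq.~(\ref{first}) forces $[P_s,Q_{s'}]=0$ throughout $\Gamma$, and hence $[A,B]=0$. Equation~(\ref{second}) then excludes any solution of Eq.~(\ref{inverted}). \emph{Every local maximum of $\Phi$ is therefore ordered.}

The function $\Phi$ depends continuously on $B$, which ranges over a compact orbit, so it attains its maximum. By (i), this maximum is $\sum\gamma\,\widetilde\Omega$. In particular, for any $(s,s')$ and any $\delta>0$,
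\begin{equation}\label{delta}
\Omega_U(s,s')+\delta\sum_\Gamma\Omega_U\ \le\ \widetilde\Omega(s,s')+\delta\sum_\Gamma\widetilde\Omega .
\end{equation}
Letting $\delta\to0$ gives Eq.~(\ref{main1}), and Eq.~(\ref{master}) then gives Eq.~(\ref{main2}). This proves (ii).

For (iii), note that $\widetilde\Omega-\Omega_U$ is constant on each half-open rectangle bounded by consecutive distinct eigenvalues of $H_0$ and of $H_\tau$. It vanishes outside these rectangles, where one of the projectors is $0$ or $1$. The lower left corners of the rectangles are the points of $\Gamma$. Equation~(\ref{master}) therefore reads $\langle\phi(X)\rangle_U=\mathrm{const}-\Phi(U)$, where $\gamma$ is the $\nu_\phi$ mass of the corresponding rectangle. These masses are positive for strictly convex $\phi$. A local minimum of $\langle\phi(X)\rangle_U$ is thus a local maximum of $\Phi$, and so it is ordered. This completes the proof. We add four remarks.

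First, Eq.~(\ref{main2}) bears directly on free energy estimation. Let $\bar X$ be the mean of $X$ over $M$ independent runs. With the other runs held fixed, $\phi(\bar X)$ is convex in each one. Replacing the runs by adiabatic ones, one at a time, shows that $\langle\phi(\bar X)\rangle$ is also minimized. The choice $\phi(x)=-\beta^{-1}\ln x$ shows that the ordered process minimizes the bias of the Jarzynski estimate at every sample size. The asymptotic variance of Bennett's estimate of $\beta\Delta F$, from $M$ runs in each direction, is $(\langle X/(X+\mu)\rangle^{-1}-2)/M$ \cite{Bennett}. It is minimized too, because $x/(x+\mu)$ is concave. Since all averages are linear in $T_{ij}$, random control fields cannot beat the bound.

Second, convexity is necessary. Take two levels $(0,\Delta)$ that are shifted to $(w,w+\Delta)$, and put $x=e^{-\beta w}$ and $r=e^{-\beta\Delta}$. Applied to the process that swaps the levels, Eq.~(\ref{main2}) requires
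\begin{equation}\label{necessary}
(1+r)\phi(x)\le\phi(rx)+r\phi(x/r).
\end{equation}
Suppose that $\phi$ is continuous but not convex. After subtraction of an affine function, which does not affect Eq.~(\ref{necessary}), it vanishes at the ends of some interval and has a positive maximum inside. At the leftmost maximum point, Eq.~(\ref{necessary}) fails for $r$ close to $1$.

Third, the principle does not reduce to a rearrangement of permutations. The matrix $T_{ij}$ need not be a mixture of the level permutations available in $G$. For a spin 1 in a magnetic field, all such permutations fix the middle level, whereas a quarter turn empties it. Two special cases are within reach of the classical convexity theorems for Lie groups \cite{Kostant}: the mean work, which is linear in $B$, and the pure powers of $X$, whose averages are group characters. Inequalities for these quantities do not imply Eq.~(\ref{main2}). To our knowledge, the inequality (\ref{main1}) is new for general $G$.

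Fourth, restricting the controls to a subgroup can create false local optima for other objectives \cite{Wu}. By (iii) this never happens for strictly convex measures of $e^{-\beta W}$. The statement concerns the landscape on $G$, and a particular parametrization of the control field may still have traps of its own.

\section{The principle manifested in free fermions and coupled oscillators}

For the variance it is convenient to use
\begin{equation}
R=\frac{\langle e^{-2\beta W}\rangle}{\langle e^{-\beta W}\rangle^2}=1+e^{2\beta\Delta F}\sigma^2(e^{-\beta W}).
\end{equation}

Consider first $n$ fermionic modes with $H(t)=\sum_{k,l}h_{kl}(t)c_k^\dagger c_l$. Let $\varepsilon_1\le\dots\le\varepsilon_n$ and $\varepsilon'_1\le\dots\le\varepsilon'_n$ be the initial and final orbital energies. If $U$ sends the $k$th initial orbital to the $k$th final one, the operators $c_k^\dagger c_l$ in the orbital basis span $\gC$ and have
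\begin{equation}
(a,b)=(\varepsilon_k-\varepsilon_l,\ \varepsilon'_k-\varepsilon'_l).
\end{equation}
This $U$ is therefore ordered, however many of the $2^n$ many-body levels cross. Its work is
\begin{equation}\label{Wfree}
\widetilde W=\sum_k(\varepsilon'_k-\varepsilon_k)\,n_k ,
\end{equation}
where the $n_k$ are the initial thermal occupation numbers. On the full Fock space they are independent, and Eq.~(\ref{main2}) with $\phi(x)=x^2$ gives the attainable bound
\begin{equation}
R\ \ge\ \prod_k\left[1+\frac{\sinh^2[\beta(\varepsilon'_k-\varepsilon_k)/2]}{\cosh^2(\beta\varepsilon'_k/2)}\right].
\end{equation}

Consider next $n$ oscillators driven by arbitrary Hamiltonians of degree at most two in positions and momenta. This includes mode mixing, squeezing and displacement. Let $H_0$ and $H_\tau$ have positive definite quadratic parts, with normal frequencies $\omega_1\le\dots\le\omega_n$ and $\omega'_1\le\dots\le\omega'_n$. The hypothesis of Ref.~\cite{XG} fails unless all frequencies are scaled by a common factor. Indeed, if a fraction $j'/j$ lies strictly between $\omega_k/\omega_l$ and $\omega'_k/\omega'_l$, then the level with $j$ quanta in mode $k$ crosses the level with $j'$ quanta in mode $l$.

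Here the Hilbert space is infinite dimensional and $G$ is not compact. Appendix~B shows that (i) and (ii) still hold. The ordered process again takes the $k$th mode to the $k$th mode, so $\widetilde W$ has the form (\ref{Wfree}) up to a constant. Summing the geometric series, we find
\begin{equation}\label{Rboson}
R\ \ge\ \prod_k\left[1-\frac{\sinh^2[\beta(\omega'_k-\omega_k)/2]}{\sinh^2(\beta\omega'_k/2)}\right]^{-1}
\end{equation}
when $2\omega'_k>\omega_k$ for all $k$. If this condition fails for even one $k$, every quadratic protocol has infinite variance. This gives the exact many-mode threshold for unavoidable divergences, of the kind studied for one oscillator in Ref.~\cite{Jaramillo}. Equation~(\ref{main2}) remains informative beyond the threshold, since the bias and Bennett's variance stay finite.

These formulas also solve a problem with a heat bath. Let the frequency of one oscillator be lowered from $\omega$ to $\omega'$. During the process it may be coupled, by any time-dependent quadratic interaction, to a finite harmonic bath at the same initial temperature. At $t=0$ and $t=\tau$ the bath is decoupled and has the same Hamiltonian, and $W$ is the change in total energy. List the bath frequencies that lie strictly between $\omega'$ and $\omega$ as
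\begin{equation}
\omega'=\xi_0<\xi_1\le\dots\le\xi_m<\xi_{m+1}=\omega .
\end{equation}
Sorting the two full lists of frequencies pairs the initial frequency $\xi_{k+1}$ with the final frequency $\xi_k$, and leaves every other mode unchanged. The minimum over all such protocols is thus
\begin{equation}\label{bath}
R_{\min}=\prod_{k=0}^{m}\left[1-\frac{\sinh^2[\beta(\xi_{k+1}-\xi_k)/2]}{\sinh^2(\beta\xi_k/2)}\right]^{-1}
\end{equation}
if $\xi_{k+1}<2\xi_k$ for all $k$, and it is infinite otherwise. Bath modes outside the swept window do not reduce any convex measure of fluctuations. A gap of one octave inside the window makes the variance diverge, however large the bath and however strong the coupling.

The bound (\ref{trivial}) cannot detect this divergence. Take $\omega=2$, $\omega'=1$ and a single bath mode of frequency $3$. Every quadratic protocol then has infinite variance. On the other hand, counting lattice points shows that the sorted levels grow as $E_i\sim\sqrt{12\,i}$ and $E'_i\sim\sqrt{6\,i}$. The sum $\sum_ie^{\beta(E_i-2E'_i)}$ converges, so the lower bound obtained by pairing all levels in order is finite.

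\section{Principle of minimal work fluctuations: classical systems}

The classical results of Refs.~\cite{XG,Deng} require an adiabatic process that carries each energy shell onto an energy shell. This fails when there are several conserved actions. Here we treat two families of systems for which that requirement can be dropped.

(a) The phase space is compact and without boundary, and $\g$ is any finite-dimensional space of smooth real functions that contains $H_0$ and $H_\tau$ and is closed under the Poisson bracket. Classical spins in magnetic fields are an example.

(b) The phase space is $\mathbb R^{2n}$, and $\g$ consists of the real polynomials of degree at most two. The quadratic parts of $H_0$ and $H_\tau$ are positive definite.

A protocol in $\g$ produces a canonical map $U$. With $A=H_0$ and $B=H_\tau\circ U\in\g$, the work is $W=B-A$. The overlap becomes a Liouville volume,
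\begin{equation}
\Omega_U(s,s')=\operatorname{vol}\{z:\ A(z)\le s,\ B(z)\le s'\},
\end{equation}
and Eqs.~(\ref{m})--(\ref{master}) hold unchanged. We call $U$ ordered if $\{A,B\}=0$ and there is no nonzero $Y\in\gC$ with
\begin{equation}\label{cinverted}
\{A,Y\}=iaY,\quad \{B,Y\}=ibY,\quad ab<0,
\end{equation}
where $a$ and $b$ are real. We now prove (i) and (ii) for these systems.

In case (a), $\int LL'\,dz$ is an invariant inner product on $\g$, so the chamber argument of Sec.~III applies as it stands. In case (b), Williamson's theorem \cite{Williamson} gives $A=\sum_k\omega_k|\zeta_k|^2+\mathrm{const}$ in terms of complex mode amplitudes $\zeta_k$. The bracket with $A$ acts diagonally on the monomials in $\zeta_k$ and $\bar\zeta_k$. Among those of degree one or two, it annihilates only the $\bar\zeta_k\zeta_l$ with $\omega_k=\omega_l$. If $\{A,B\}=0$, a unitary mixing of modes of equal frequency therefore brings $B$ to normal form as well. Such a pair is ordered exactly when the two lists of frequencies are sorted alike. This arrangement exists and determines the overlap. In both cases Appendix~A supplies the protocol, so (i) holds.

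To prove (ii), let $f$ and $h$ be smooth functions with $f'<0$ and $h'<0$, each proportional to $e^{-x}$ for large $x$. Define
\begin{equation}
\Phi(U)=\int f(A)\,h(B)\,dz\ >0 .
\end{equation}
This function attains its maximum. In case (a) the orbit of $H_\tau$ is compact. In case (b), write $U(z)=Sz+d$, and let $M_0$ and $M_\tau$ be the Hessians of the two Hamiltonians. Then $\Phi$ is at most a constant times
\begin{equation}
\int e^{-A-B}dz=\frac{(2\pi)^n\,e^{-\min(A+B)}}{\sqrt{\det(M_0+S^TM_\tau S)}} .
\end{equation}
The numerator is bounded, and the determinant diverges as $\|S\|\to\infty$. If $S$ stays bounded and $|d|\to\infty$, then $\min(A+B)\to\infty$. A maximizing sequence is therefore bounded and has a limit point.

Now compose $U$ with the flow of $K\in\g$, so that $dB/d\epsilon=\{B,K\}$. Integration by parts gives
\begin{align}
\frac{d\Phi}{d\epsilon}&=\int f'(A)h'(B)\,\{A,B\}\,K\,dz,\label{cfirst}\\
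\frac{d^2\Phi}{d\epsilon^2}&=-\int f'(A)h'(B)\,\{A,K\}\{B,K\}\,dz .\label{csecond}
\end{align}
The weight $f'(A)h'(B)$ is positive. In Eq.~(\ref{cfirst}) take $K=\{A,B\}$, the analog of Brockett's double-bracket direction \cite{Brockett}. The derivative is positive unless $\{A,B\}=0$.

If $\{A,B\}=0$ and $Y$ solves Eq.~(\ref{cinverted}), take $K=\operatorname{Re}Y$. Then
\begin{equation}
\{A,K\}\{B,K\}=ab\,(\operatorname{Im}Y)^2 .
\end{equation}
The function $\operatorname{Im}Y$ does not vanish identically, since a nonzero real $Y$ cannot satisfy $\{A,Y\}=iaY$ with $a\ne0$. Equation~(\ref{csecond}) is therefore positive. Every maximum of $\Phi$ is thus ordered, and $\Phi(U)$ is at most its value for the ordered process.

Finally, take $f(x)=\chi_\delta(x-s)+\delta e^{-x}$ and $h(x)=\chi_\delta(x-s')+\delta e^{-x}$. Here $\chi_\delta$ is smooth and nonincreasing, equal to $1$ for $x\le0$ and to $0$ for $x\ge\delta$. Dominated convergence as $\delta\to0$ gives $\Omega_U\le\widetilde\Omega$. By Eq.~(\ref{master}), we arrive at Eq.~(\ref{main2}) in the classical domain.

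Geometrically, case (b) states that two ellipsoids moved by affine symplectic maps have their largest common volume when they are concentric and their normal modes are matched in order. For the variance it gives
\begin{equation}
R\ \ge\ \prod_k\frac{\omega_k'^{\,2}}{\omega_k(2\omega'_k-\omega_k)},
\end{equation}
with the same threshold for divergence as in Eq.~(\ref{Rboson}).

\section{Conclusion}

For any set of controls on a finite, thermally isolated quantum system, one adiabatic process minimizes all convex measures of the fluctuations in $e^{-\beta W}$, at all temperatures. This process preserves the order of the levels that the control algebra couples, and lets the others cross. This answers the question about level crossings raised in Ref.~\cite{XG}, and it extends the principle from the variance to the largest possible class of continuous functions of the work. The same bound holds for quadratic bosonic systems and for the classical systems of Sec.~V. We have placed no limit on the duration of a protocol or the strength of its fields, and in infinite dimensions we have treated only quadratic controls. Whether a single optimal process exists beyond these settings remains open.

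\appendix

\section{Adiabatic realization of the ordered process}

Choose $V_1\in G$ such that $\widetilde B=V_1^\dagger H_\tau V_1$ forms an ordered pair with $A$. Let $V(t)$ be a smooth path in $G$ from $1$ to $V_1$, with $\dot V=0$ at both ends. Put $D(t)=(1-t/\tau)A+(t/\tau)\widetilde B$. The protocol
\begin{equation}
H(t)=VDV^\dagger+i\dot VV^\dagger
\end{equation}
lies in $\g$ and joins $H_0$ to $H_\tau$. It is the path $VDV^\dagger$ with a counterdiabatic term added \cite{Rice,Berry}. Its propagator is $V(t)\exp[-i\int_0^tD\,dt']$, as differentiation shows. Since $D(t)$ commutes with $\widetilde B$, we obtain $B=\widetilde B$ exactly, for any duration $\tau$. The construction uses only the group structure, so it also applies to bosons and to classical systems.

In finite dimensions, slow driving reaches the same result without the added term. Let $H(\lambda)\in\g$, $0\le\lambda\le1$, be any smooth path from $H_0$ to $H_\tau$ on which no root vanishes. For free fermions this means that the orbital energies remain distinct. Such a path can be written as $H=VDV^\dagger$, with $V(\lambda)\in G$ and $D(\lambda)$ smooth, $V(0)=1$, and $D(\lambda)$ in the interior of one fixed chamber \cite{Knapp}. In particular, $D(0)=A$ and $D(1)=\widetilde B$.

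We follow Kato's method \cite{Kato}, working inside $\g$ so that no many-body gap is needed. Let $J=V\widetilde BV^\dagger$, and let a prime denote $d/d\lambda$. Then $V^\dagger J'V=[V^\dagger V',\widetilde B]$ lies in the span of the root vectors, on which $[D,\cdot\,]$ is invertible. Hence $J'=i[H,L]$ for some smooth $L(\lambda)\in\g$. If the path is traversed in time $\tau$, the propagator obeys $iU'=\tau HU$, and
\begin{equation}
\frac{d}{d\lambda}\left[U^\dagger\Big(J-\frac L\tau\Big)U\right]=-\frac1\tau\,U^\dagger L'U .
\end{equation}
Since $J(0)=\widetilde B$ and $J(1)=H_\tau$, integration gives $B=\widetilde B+O(1/\tau)$. The work distribution therefore converges to that of $\widetilde W$ as $\tau\to\infty$.

\section{Proof of the principle for quadratic bosonic systems}

Let $\g$ be the space of Hermitian polynomials of degree at most two in $z=(q_1,\dots,q_n,p_1,\dots,p_n)$. We use the following standard facts \cite{Folland}. Each $U\in G$ acts as $U^\dagger zU=Sz+d$ with $S$ symplectic, and every such pair $(S,d)$ occurs. Up to a phase, $U$ is a strongly continuous function of $(S,d)$. The Schwartz space $\mathcal S$ is preserved by $G$ and by $\g$, and $e^{\epsilon K}u$ is smooth in $\epsilon$ for $u\in\mathcal S$ and $K\in i\g$.

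By Williamson's theorem \cite{Williamson}, $A=\sum_k\omega_kc_k^\dagger c_k+\mathrm{const}$, and $B$ has the same form in its own modes. Thus $[B,\cdot\,]$ is diagonalizable on $\gC$ with real eigenvalues, and Eq.~(\ref{K1}) is defined. The projectors $P_s$ and $Q_{s'}$ have finite rank, with ranges in $\mathcal S$. All sums in Eqs.~(\ref{first}) and (\ref{second}) therefore converge, and both formulas remain valid.

We now take $\Gamma$ to be the finite set of pairs of eigenvalues that do not exceed the highest one-quantum levels of $H_0$ and of $H_\tau$, respectively. It remains to identify the local maxima of the function (\ref{Phi}), and to show that its supremum is attained.

At a local maximum, Eq.~(\ref{first}) gives $[P_s,Q_{s'}]=0$ on $\Gamma$. In particular, the two ground-state projectors commute. They have rank one, and two Gaussian wave functions are never orthogonal, so the ground states coincide. When $B$ is normal ordered in the $c_k$, it therefore has no terms $c_k^\dagger$ or $c_k^\dagger c_l^\dagger$. Being Hermitian, it takes the form $\sum_{k,l}h_{kl}c_k^\dagger c_l+\mathrm{const}$.

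Both $A$ and $B$ now preserve the one-quantum sector. All their spectral projectors on this sector commute, by the choice of $\Gamma$. A unitary mixing of the modes then diagonalizes both, with
\begin{equation}
B=\sum_k\omega'_{\pi(k)}c_k^\dagger c_k+\mathrm{const}
\end{equation}
for some permutation $\pi$. Suppose that $\omega_k>\omega_l$ but $\omega'_{\pi(k)}<\omega'_{\pi(l)}$. The operator $Y=c_k^\dagger c_l$ connects two one-quantum states, so it makes Eq.~(\ref{second}) positive at a point of $\Gamma$. This is impossible at a local maximum, and the two lists must be sorted alike.

A pair sorted in this way is ordered, because the nonzero values of $(a,b)$ on $\gC$ are among $\pm(\omega_k,\omega'_k)$, $\pm(\omega_k+\omega_l,\omega'_k+\omega'_l)$ and $(\omega_k-\omega_l,\omega'_k-\omega'_l)$. The preceding argument also shows that every ordered pair has this form. Such a pair exists by Williamson's theorem, and its overlap is fixed by the two lists and the two ground-state energies. Together with Appendix~A, this proves (i).

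To show that the supremum is attained, consider a sequence $U_j$ for which $(S_j,d_j)$ is unbounded. Along a subsequence, some fixed component $z_k$ satisfies $U_j^\dagger z_kU_j=\kappa_j\ell_j$, where $\kappa_j\to\infty$ and the real affine forms $\ell_j(z)$ converge to a nonzero form $\ell$. For $u,v\in\mathcal S$,
\begin{equation}
|\langle v|U_j\ell_j|u\rangle|=\frac{|\langle v|z_kU_j|u\rangle|}{\kappa_j}\le\frac{\|z_kv\|\,\|u\|}{\kappa_j}\to0 .
\end{equation}
Since $\ell_ju\to\ell u$, we also have $\langle v|U_j\ell|u\rangle\to0$. The operator $\ell$ is a nonzero constant or a shifted quadrature. It is essentially self-adjoint on $\mathcal S$ and has no null vector, so $\ell\mathcal S$ is dense. Every matrix element of $U_j$ therefore tends to zero along the subsequence, and so does $\Phi(U_j)$.

Because $\sup\Phi>0$, a maximizing sequence has bounded $(S_j,d_j)$, and the supremum is attained. Equation~(\ref{delta}) follows as before, and with it statement (ii).

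\end{document}
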